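\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wavelet bases on irregular grids]{Riesz Bases of Smooth Wavelets on Irregular Grids for All Expansive Dilation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every expansive real $d\times d$ matrix $A$ the space $L^2(\R^d)$ has a Riesz basis $\{|\det A|^{j/2}\psi(A^j\cdot-x): j\in\Z,\ x\in X\}$ generated by a single Schwartz function $\psi$. The generator can be chosen band-limited, or smooth and compactly supported. The set $X$ is separated and relatively dense, and it can be found inside any sufficiently fine grid. No arithmetic condition is imposed on $A$. Conversely, such a basis exists only if $A$ or $A^{-1}$ is expansive. On the line, a band-limited basis of this kind cannot be orthonormal when the dilation is transcendental.
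\end{abstract}

\maketitle

\section{Introduction}

Well-localized wavelet frames exist in great generality. Extending the construction of Daubechies, Grossmann and Meyer \cite{DGM86}, Aldroubi, Cabrelli and Molter \cite{ACM04} showed that for any expansive real matrix, one smooth band-limited function generates a frame on every sufficiently dense separated grid. These frames are obtained by oversampling. The only bases considered in \cite{ACM04} are of Shannon type and decay slowly. In this article we ask whether the redundancy can be removed while the single generator, its localization and the freedom of the dilation are all kept.

For orthonormal bases on a lattice there are arithmetic obstructions. Daubechies \cite{Dau92} asked whether well-localized orthonormal wavelets exist for irrational dilation factors. After work of Chui and Shi \cite{CS00}, Bownik \cite{Bow03} proved that they do not. In several variables, Meyer wavelets with several generators exist for rational expansive matrices, and well-localized orthonormal wavelets that come from a multiresolution analysis exist only for those \cite{Bow25}. Even for $A=2I$, the number of well-localized generators must be a multiple of $2^d-1$ \cite{Aus95}. Which expansive dilations have well-localized wavelets is Problem~3.4 of the survey \cite{BR20}.

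Bases outside this setting have been built in several ways, each with a restriction. The orthonormal bases of Wang \cite{Wan02} and the Riesz bases of F\"uhr and Maus \cite{FM15} allow very general dilations, but the Fourier transforms of their generators are characteristic functions. Constructions on self-affine tilings and quasicrystals \cite{Str93,GP96,Ber98} need dilations with algebraic eigenvalues. The bases of Auscher and Hyt\"onen \cite{AH13} need no arithmetic, but their elements are not translates and dilates of finitely many functions. In the bases of Petrushev \cite{Pet00}, each element is a linear combination of several translates and dilates of one function.

We show that for Riesz bases on irregular grids no obstruction remains. \emph{Every expansive real matrix has a wavelet Riesz basis with one band-limited Schwartz generator and one grid, the same at all scales.} We know of no published construction of this kind for a transcendental dilation factor, even in dimension one and with several generators. The theorem solves the analogue of Problem~3.4 of \cite{BR20} for Riesz bases on irregular grids. It also shows that, for a suitable generator, the frames of \cite{ACM04} on fine grids contain bases.

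The proof starts from a Haar system on cubes in the spirit of Christ \cite{Chr90}. Up to a small error, its elements have finitely many shapes $p_1,\dots,p_L$. The generator is the characteristic function of a box plus all these shapes, at rapidly increasing sizes and with decreasing amplitudes. To recover a Haar function of shape $p_\ell$ we use one copy of the generator, together with a small patch of much finer copies on a lattice. The patch cancels the box and the shapes $p_1,\dots,p_{\ell-1}$, and the later shapes are negligible. The patch adds no redundancy, because it takes the place of a block of the Haar system. As in \cite{GZ97,Pet00}, the final comparison is a perturbation argument.

Section~\ref{notation} fixes the notation. Section~\ref{main} contains the main theorem and its consequences. In Section~\ref{examples} we give examples and show that the hypothesis and the conclusion are sharp in two respects. Section~\ref{general} provides Bessel estimates and a model basis, and the generator is constructed in Section~\ref{generator}.

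\section{Notation}\label{notation}

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The norm of $L^2(\R^d)$ is $\|\cdot\|$, and $\|\cdot\|_1$ is the $L^1$ norm or the total variation. The measure of a set $E$ is $|E|$, and $A^*$ is the transpose of $A$. A matrix is \emph{expansive} if all its eigenvalues have modulus greater than one.

A \emph{grid} is a set $X\subset\R^d$ that is separated and has finite \emph{gap} $\sup_y\operatorname{dist}(y,X)$, that is, a Delone set. We put
\[
\WW(\psi,A,X)=\{|\det A|^{j/2}\psi(A^j\cdot-x): j\in\Z,\ x\in X\}.
\]
The \emph{Bessel norm} of a family $\{g_\nu\}$ is the norm of its synthesis operator $c\mapsto\sum c_\nu g_\nu$ on $\ell^2$.

\begin{remark}
Let $\{u_\nu\}$ be a Riesz basis with $\|\sum c_\nu u_\nu\|\ge\beta\|c\|$. If $\{v_\nu-u_\nu\}$ has Bessel norm less than $\beta$, then $\{v_\nu\}$ is a Riesz basis, by the Neumann series. We use this repeatedly.
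\end{remark}

Now let $A$ be expansive and $a=|\det A|$. After a linear change of variables, which affects none of our statements, $\|A^{-1}\|\le\lambda^{-1}$ for some $\lambda>1$. The letters $C,c$ denote positive constants that depend only on $A$; further dependence is shown by subscripts. For an integer $m$, called a \emph{level}, set
\begin{gather*}
|x|_m=|A^mx|,\qquad B_m(y,r)=\{x:|x-y|_m<r\},\\
f_{m,y}(x)=a^{m/2}f(A^m(x-y)),\qquad f^{[m]}(x)=a^mf(A^mx).
\end{gather*}
Thus $|x|_{m-1}\le\lambda^{-1}|x|_m$.

Let $b$ be the characteristic function of $[-\frac12,\frac12)^d$. A \emph{box} of level $m$ and center $y$ is the set $R=y+A^{-m}[-\frac12,\frac12)^d$. It is a \emph{lattice box} if $y\in A^{-m}\Z^d$. We write $m_R,y_R$ for its level and center, and $f_R=f_{m_R,y_R}$. In particular $b_R=|R|^{-1/2}\chi_R$.

The sets
\[
\Omega_k=\{\xi:|(A^*)^{-k}\xi|\ge1>|(A^*)^{-k-1}\xi|\},\qquad k\in\Z,
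\]
partition $\R^d\setminus\{0\}$. Let $\Pi_k$ be the Fourier projection onto $\Omega_k$, and $\Pi_{\le k}=\sum_{i\le k}\Pi_i$.

\begin{definition}
A family of pairs $(m_\nu,y_\nu)\in\Z\times\R^d$ has \emph{multiplicity} $N$ if each ball $B_m(y,1)$ contains $y_\nu$ for at most $N$ indices with $m_\nu=m$.

A function $g$ is \emph{$K$-regular at $(m,y)$}, with radius $r$, if it is supported in $B_m(y,r)$ and
\[
\|g(\cdot+t)-g\|\le K\lambda^{-u/4}\quad\text{whenever } u\in\{0,1,2,\dots\}\text{ and }|t|_{m+u}\le1 .
\]
When the radius is not mentioned, it is bounded in terms of $A$.
\end{definition}

\section{Wavelet bases on irregular grids with arbitrary expansive dilations}\label{main}

\begin{theorem}[Wavelet bases]\label{thm}
Let $A\in GL_d(\R)$ be expansive. There are a grid $X$ and a real function $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$ such that $\WW(\psi,A,X)$ is a Riesz basis of $L^2(\R^d)$.

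On the same grid, the generator can instead be taken real and in $C_c^\infty(\R^d)$, with any prescribed finite number of vanishing moments.
\end{theorem}

\begin{proof}
Proposition~\ref{core} below gives a grid $X$ and a real Schwartz function $\psi_1$ with $\int\psi_1=0$ such that $\WW(\psi_1,A,X)$ is a Riesz basis. The pairs $(j,A^{-j}x)$, $x\in X$, have finite multiplicity. By Lemma~\ref{fourier}, there are $\eps,s>0$ such that $\psi_1$ may be replaced by any $\psi$ with
\begin{equation}\label{close}
|\hat\psi(\xi)-\hat\psi_1(\xi)|\le\eps\min(|\xi|^{1/2},|\xi|^{-s}).
\end{equation}
Since $\hat\psi_1(\xi)=O(|\xi|)$, a smooth even cutoff of $\hat\psi_1$ near $0$ and near infinity satisfies \eqref{close} with $\eps/2$ in place of $\eps$. This is the band-limited generator $\psi$.

For $k\ge1$ write $\psi=\Delta^kg$ with $g$ a real Schwartz function. Let $\zeta\in C_c^\infty$ be real and equal to $1$ near $0$. The functions $\Delta^k(\zeta(\cdot/t)g)$ have compact support and vanishing moments of all orders less than $2k$. They tend to $\psi$ in the Schwartz topology as $t\to\infty$, so they satisfy \eqref{close} for large $t$.
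\end{proof}

\begin{corollary}\label{iff}
For $A\in GL_d(\R)$ the following are equivalent.
\begin{enumerate}
\item $A$ or $A^{-1}$ is expansive.
\item $\WW(\psi,A,X)$ is a Riesz basis for some Schwartz function $\psi$ and some grid $X$.
\item $\WW(\psi,A,X)$ is a frame for some Schwartz function $\psi$ and some grid $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrices $A$ and $A^{-1}$ generate the same system, so (1) implies (2) by Theorem~\ref{thm}. Every Riesz basis is a frame, and (3) implies (1) by Proposition~\ref{necessary}.
\end{proof}

\begin{corollary}\label{subgrid}
Let $\psi$ be one of the generators in Theorem~\ref{thm}. There is $\delta>0$ such that every grid $Y$ with gap less than $\delta$ contains a grid $X'$ for which $\WW(\psi,A,X')$ is a Riesz basis.
\end{corollary}

\begin{proof}
Move each point of $X$ by less than $\delta$ to a point of $Y$. For $\delta$ less than a third of the separation constant of $X$, this gives a grid $X'$ with a multiplicity independent of $\delta$. Write $\psi=\psi'+\psi''$, where $\psi'\in C_c^\infty$ has integral zero and $\psi''$ is so small that, by Lemma~\ref{fourier}, it generates systems of small Bessel norm on both $X$ and $X'$. By Lemma~\ref{bessel}, the difference of the two systems generated by $\psi'$ has Bessel norm tending to $0$ with $\delta$.
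\end{proof}

\section{Examples, and the limits of the theorem}\label{examples}

\subsection{Examples}
\begin{enumerate}
\item \emph{The line.} Every real factor $a>1$, for instance $a=\pi$, has a wavelet Riesz basis with one generator in $C_c^\infty$. By Corollary~\ref{subgrid} the grid can be a subset of $\delta\Z$, for any small $\delta>0$.
\item \emph{Dyadic wavelets in $\R^d$.} For $A=2I$ one Schwartz generator suffices, in contrast with the $2^d-1$ needed for an orthonormal basis on $\Z^d$.
\item \emph{Spiral and anisotropic wavelets.} The theorem applies to the dilation-rotation matrices of the spiral frames in \cite{ACM04}, with any angle. It also applies to matrices with Jordan blocks or with eigenvalues of different moduli.
\end{enumerate}

\subsection{Non-expansive dilations}
Without localization, orthonormal wavelets exist even for $A=\operatorname{diag}(2,1/2)$ \cite{VV26}. This cannot happen with a Schwartz generator.

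\begin{proposition}\label{necessary}
Let $A\in GL_d(\R)$, let $\psi$ be a Schwartz function and $X$ a grid. If $\WW(\psi,A,X)$ is a frame, then $A$ or $A^{-1}$ is expansive.
\end{proposition}

\begin{proof}
Constants in this proof may depend on all the data. Put $B=(A^*)^{-1}$ and $g_j(x)=\langle f,|\det A|^{j/2}\psi(A^j\cdot-x)\rangle$. Then
\[
\|g_j\|^2=\int|\hat f(\xi)|^2|\hat\psi(B^j\xi)|^2d\xi,\qquad
\|g_j\|_{H^d}^2=\int|\hat f(\xi)|^2V(B^j\xi)\,d\xi,
\]
where $V(\xi)=(1+|\xi|^2)^d|\hat\psi(\xi)|^2$. Since $X$ is separated, $\sum_{x\in X}|g_j(x)|^2\le C\|g_j\|_{H^d}^2$. The lower frame bound therefore gives
\begin{equation}\label{lower}
\sum_jV(B^j\xi)\ge c\quad\text{for a.e. }\xi .
\end{equation}
Next apply the upper frame bound to the translates of $f$ and average over large balls. As $X$ has finite gap, Fatou's lemma gives $\sum_j\|g_j\|^2\le C\|f\|^2$. Hence $\sum_j|\hat\psi(B^j\xi)|^2\le C$, and by continuity this holds for every $\xi$. Let $E$ be the subspace of vectors with bounded two-sided $B$-orbit. Its points are recurrent, so $V=0$ on $E$.

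Suppose that $B$ and $B^{-1}$ both have spectral radius at least $1$. If the positive powers of $B$ are unbounded, the Jordan form gives $|B^j\xi|\ge c_\xi(1+j)$ for $j\ge0$ and a.e.\ $\xi$. If they are bounded, then $E\ne\{0\}$, and for a.e.\ $\xi$ we have $|B^j\xi|\ge c_\xi$ while $\operatorname{dist}(B^j\xi,E)$ decays geometrically. Since
\[
V(\xi)\le C\min(1,\operatorname{dist}(\xi,E))(1+|\xi|)^{-2},
\]
in both cases $\sum_{j\ge0}V(kB^j\xi)\to0$ as the integer $k$ tends to infinity. The same argument applies to $j<0$. This contradicts \eqref{lower}, which for a.e.\ $\xi$ holds at all the points $k\xi$.
\end{proof}

\subsection{Orthonormal bases}
The band-limited basis in Theorem~\ref{thm} cannot in general be made orthonormal. The last step of the next proof is of a type familiar from the theory of Delone sets \cite{Lag99}.

\begin{proposition}
Let $d=1$ and $a>1$, let $X$ be a grid, and let $\hat\psi$ be continuous with compact support. If $\WW(\psi,a,X)$ is an orthonormal basis, then $a$ is algebraic.
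\end{proposition}

\begin{proof}
Suppose first that $\hat\psi(\xi)\hat\psi(a^m\xi)\equiv0$ for all $m\ge1$. Then the functions $\hat\psi(\xi)e^{-2\pi ix\xi}$, $x\in X$, form an orthonormal basis of $L^2(U)$, where $U=\{\hat\psi\ne0\}$. The exponentials alone form a Bessel sequence on the bounded set $U$. Hence $|\hat\psi|$ is bounded below on $U$, which contradicts continuity.

So there is $\tau=a^m>1$ with $\hat\psi(\xi)\hat\psi(\tau\xi)\not\equiv0$. For $\sigma\in\{1,\tau\}$, the function $t\mapsto\int\psi(s)\overline{\psi(\sigma s+t)}\,ds$ extends to a nonzero entire function. By orthogonality, $X-X$ and $\tau X-X$ are locally finite. In particular the distances between consecutive points of $X$ take finitely many values, so the rational span of $X-X$ has finite dimension $r$.

Let $\gamma(x)$ be a point of $X$ nearest to $\tau x$. The remainder $\tau x-\gamma(x)$ takes finitely many values. Thus there are $x\ne x'$ in $X$ such that $\gamma^i(x)$ and $\gamma^i(x')$ have the same remainder for $0\le i<r$. Then $\tau^i(x-x')\in X-X$ for $0\le i\le r$. These $r+1$ numbers are rationally dependent, so $\tau$ is algebraic.
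\end{proof}

\section{General results on Bessel families and Haar systems}\label{general}

From now on $A$ is expansive. All choices are made invariantly under $x\mapsto A^{-1}x$, which raises levels by one. This is possible because the action on the objects involved is free.

\subsection{Bessel estimates}
If a synthesis operator is split by levels as $S=\sum_mS_m$, the orthogonality of the $\Pi_k$ gives
\begin{equation}\label{split}
\|S\|\le\sum_{u\in\Z}\sup_m\|\Pi_{m+u}S_m\| .
\end{equation}

\begin{lemma}\label{coarse}
Let $k\le m$, let $g_\nu$ be finite measures supported in $B_m(y_\nu,r)$, and set
\[
\beta^2=a^k\sup_y\sum_{y_\nu\in B_k(y,1)}\|g_\nu\|_1^2 .
\]
Then $\{\Pi_{\le k}g_\nu\}$ has Bessel norm at most $C_r\beta$. If each $g_\nu$ has total mass zero, the bound improves to $C_r\lambda^{k-m}\beta$.
\end{lemma}

\begin{proof}
By dilation we may take $k=0$. A function $f$ in the range of $\Pi_{\le0}$ has spectrum in a fixed ball. It therefore satisfies the Plancherel--P\'olya inequality
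\[
\sum_{z\in\Z^d}\ \sup_{|x-z|\le r+\sqrt d}\big(|f(x)|^2+|\nabla f(x)|^2\big)\le C_r\|f\|^2 .
\]
Now $|\langle f,g_\nu\rangle|\le\|g_\nu\|_1\sup|f|$, with the supremum over $B_m(y_\nu,r)$. In the case of mass zero, $\sup|f|$ can be replaced by $r\lambda^{-m}\sup|\nabla f|$. Square and sum over $\nu$.
\end{proof}

\begin{lemma}\label{bessel}
Let $g_\nu$ be $K$-regular at $(m_\nu,y_\nu)$ with radius $r$, let $\|g_\nu\|\le\eta\le K$, and let the pairs have multiplicity $N$. Then
\begin{equation}\label{fine}
\|\Pi_{m+u}S_m\|\le C_rN^{1/2}\min(\eta,K\lambda^{-u/4}),\qquad u\ge0 .
\end{equation}
If moreover $\int g_\nu=0$ for all $\nu$, then $\{g_\nu\}$ has Bessel norm at most
\[
C_rN^{1/2}\eta\,(1+\log(K/\eta)).
\]
\end{lemma}

\begin{proof}
The supports of one level overlap at most $C_rN$ times. Hence $\|S_m\|\le C_rN^{1/2}\eta$, and $F=S_mc$ satisfies
\[
\|F(\cdot+t)-F\|\le C_rN^{1/2}K\lambda^{-u/4}\|c\|\quad\text{for }|t|_{m+u}\le1 .
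\]
For $\xi\in\Omega_{m+u}$, the mean of $|e^{2\pi it\cdot\xi}-1|^2$ over these $t$ is bounded below. This proves \eqref{fine}. For $u<0$, use $\|g_\nu\|_1\le C_r\eta a^{-m/2}$ in Lemma~\ref{coarse} to get $\|\Pi_{m+u}S_m\|\le C_rN^{1/2}\eta\lambda^u$. Now apply \eqref{split}.
\end{proof}

\begin{lemma}\label{fourier}
Fix $s$ with $\lambda^s\ge2a$. If $|\hat f(\xi)|\le\eps\min(|\xi|^{1/2},|\xi|^{-s})$ and the pairs $(m_\nu,y_\nu)$ have multiplicity $N$, then $\{f_{m_\nu,y_\nu}\}$ has Bessel norm at most $CN^{1/2}\eps$.
\end{lemma}

\begin{proof}
The function $f_{m,y}$ is obtained from $a^{-m/2}\delta_y$ by the Fourier multiplier $\hat f((A^*)^{-m}\xi)$. On $\Omega_{m+u}$ this multiplier is bounded by $C\eps\lambda^{u/2}$ if $u<0$, and by $\eps\lambda^{-su}$ if $u\ge0$. Lemma~\ref{coarse} applies to point masses for every $k$, and for $k=m+u$ we have $\beta^2\le CN\max(1,a^u)$. Now apply \eqref{split}.
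\end{proof}

\subsection{Dilation-invariant cubes}
We need a variant of Christ's cubes \cite{Chr90} that is invariant under $A$ itself, although consecutive generations are about $n$ levels apart. Most of the cubes must also be close to boxes.

\begin{proposition}\label{cubes}
For every large integer $n$ there is a sequence of nested, $A$-invariant partitions of $\R^d$ up to null sets, called generations $0,1,2,\dots$. Their members are called cubes. Each cube $Q$ has a lattice box as its \emph{core}, with level $m_Q$ and center $y_Q$, and the following hold.
\begin{enumerate}
\item[(a)] Distinct cubes have distinct cores, $Q\subset B_{m_Q}(y_Q,C)$ and $|Q|\ge ca^{-m_Q}$. The level of a descendant of depth $k$ differs from $m_Q+kn$ by at most $1$.
\item[(b)] $|Q\triangle(Q+t)|\le C\lambda^{(n-u)/2}|Q|$ if $u\ge0$ and $|t|_{m_Q+u}\le1$.
\item[(c)] For $k\ge1$, every lattice box of level $m_Q+kn$ centered in $B_{m_Q}(y_Q,\frac14)$ is the core of a descendant of $Q$ of depth $k$. This descendant is \emph{flat}: it and all its own descendants differ from their cores by a set of relative measure at most $C\lambda^{-n}$, and their levels increase by exactly $n$ per generation.
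\item[(d)] For all $m$ and $y$ there is a cube with $m-n\le m_Q\le m$ and $|y-y_Q|_{m_Q}\le C$.
\item[(e)] There is an invariant orthogonal decomposition $L^2(\R^d)=\bigoplus_QW_Q$ with $1\le\dim W_Q\le Ca^n$. Each $W_Q$ is spanned by real functions, and its unit vectors have integral zero and are $C\lambda^n$-regular at $(m_Q,y_Q)$. Outside generation $0$, $W_Q$ consists of the functions with integral zero that are supported on $Q$ and constant on its children.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: cells.} The number $\rho=\|A\|\sqrt d$ bounds the $|\cdot|_m$-diameter of boxes of level at least $m-1$. Put $C_1=7\rho$ and $\Delta_q=B_q(0,r)\setminus B_{q+1}(0,r)$. We fix $r$ so large that
\[
B_q(y,10C_1)\subset\Delta_{q-1}\cup\Delta_q\cup\Delta_{q+1}\quad\text{for }y\in\Delta_q .
\]
Fix $i\ge0$. Call a lattice box of level $q+in$ \emph{good} if it lies in $\Delta_q$. If it does not, call its intersection with $\Delta_q$ a \emph{fragment}.

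Let $x\in\Delta_q$ and $m=q+in$. We claim that $B_m(x,6\rho)$ contains a good box of level $m$ or $m-1$. If $B_m(x,3\rho)\subset B_q(0,r)$, put $z=x$ and $q'=q$. Otherwise choose $z\in B_m(x,3\rho)\setminus B_q(0,r)$ and put $q'=q-1$. In both cases $B_m(z,3\rho)\subset B_{q'}(0,r)$ and $z\notin B_{q'+1}(0,r)$. By convexity, half of $B_m(z,3\rho)$ lies in $\Delta_{q'}$, and this half contains a lattice box of level $q'+in$. This proves the claim. Taking $x$ on the inner boundary shows that every $\Delta_q$ contains a good box.

Attach each nonempty fragment to a good box given by the claim for one of its points. This partitions $\R^d\setminus\{0\}$ into \emph{cells} of generation $i$. Each cell $D$ has one good box as its core and lies in $B(D):=B_{m_D}(y_D,C_1)$. If $B(D)$ lies in a single annulus, then $D$ equals its core. Every cell is a union of boundedly many differences of convex sets. Hence, for $0<t\le1$,
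\begin{equation}\label{layer}
|\{x:|x-x'|_{m_D}\le t\text{ for some }x'\in\partial D\}|\le Ct|D| .
\end{equation}

\emph{Step 2: cubes.} The parent of a cell of generation $i+1$ is the cell of generation $i$ that contains its center. For large $n$, induction shows that all descendants of $D$ lie in $B_{m_D}(y_D,2C_1)$. They stay in adjacent annuli, so their levels are as in (a).

Let $D^{(k)}$ be the union of the descendants of depth $k$. Let $E_k$ be the union of the cells $D'$ of that generation for which $\overline{B(D')}$ meets $\partial D^{(k)}$. The boundaries of these cells cover $\partial D^{(k)}$. If $D''$ is a cell of the next generation and $\overline{B(D'')}$ misses $\partial D^{(k)}$, then $D''$ lies in both $D^{(k)}$ and $D^{(k+1)}$ or misses both. So $D^{(k)}\triangle D^{(k+1)}$ and $E_{k+1}$ lie within $|\cdot|_{m_D+kn}$-distance $C\lambda^{-n}$ of $\partial D^{(k)}$. By \eqref{layer},
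\[
|D^{(k)}\triangle D^{(k+1)}|+|E_{k+1}|\le\theta|E_k|,\qquad\theta=C\lambda^{-n}\le\lambda^{-n/2}.
\]
As $|E_0|\le C|D|$, the sets $D^{(k)}$ converge in measure to a set $Q$, with
\[
|Q\triangle D^{(k)}|\le C\theta^{k+1}|D| .
\]
These limits are the cubes, and $Q$ has the core of $D$. They form nested partitions satisfying (a).

For (b) take $k=\lfloor u/n\rfloor$. The set $D^{(k)}\triangle(D^{(k)}+t)$ lies within $|\cdot|_{m_D+kn}$-distance $1$ of $\partial D^{(k)}$. Its measure is thus at most $C|E_k|\le C\theta^k|D|$, and $\theta^k\le\lambda^{(n-u)/2}$.

For (c), note that the core of $Q$ lies in one annulus and contains $B_{m_Q}(y_Q,\frac12)$. For large $n$, every cell of a later generation centered in $B_{m_Q}(y_Q,\frac13)$ therefore equals its core and descends from $D$. This applies to the boxes in (c) and to all their descendants.

For (d), suppose $y\in\Delta_q$ with $q\le m$. Use the claim of Step~1 for the $i$ with $m-n<q+in\le m$. Otherwise $y\in B_m(0,r)$, and any cube of generation $0$ and level $m$ will do.

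\emph{Step 3: Haar spaces.} For every $Q$ define $W_Q$ as in the last sentence of (e). Let $G_q$ be the union of the cubes of generation $0$ and level at least $q$. Let $U_q$ be the space of functions with integral zero that are supported on $G_q$, and constant on $G_{q+1}$ and on each cube of generation $0$ and level $q$.

All these spaces are mutually orthogonal. A function orthogonal to every $W_Q$ is constant on each cube of generation $0$. If it is also orthogonal to every $U_q$, the constants agree, so it vanishes. We add $U_q$ to $W_Q$ for one cube $Q$ of generation $0$ and level $q$.

Finally, suppose $h$ takes constant values $h_Z$ on disjoint cubes $Z$ of level at most $m+s$, where $s\ge0$, and vanishes elsewhere. By (b),
\begin{equation}\label{step}
\|h(\cdot+t)-h\|^2\le4\sum_Z|h_Z|^2|Z\triangle(Z+t)|\le C\lambda^{(n+s-u)/2}\|h\|^2
\end{equation}
for $|t|_{m+u}\le1$ and $u\ge s$. For $u<s$ the last bound is trivial. The same estimate holds in $U_q$, with $m=q$ and $s=0$. Indeed, its functions jump only across boundedly many cubes, of levels between $q-C$ and $q$. This proves (e).
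\end{proof}

\subsection{A model basis}\label{model}
Let $n$ be large and even, and let $T$ be a much larger integer. By (c), we can give each cube $Q$ three distinct flat children $Q_*,Q_0,Q_1$ of level $m_Q+n$. A word in the letters $*,0,1$ then leads from $Q$ to a descendant.

Below, each cube carries at most $N_n=Ca^{2n}$ functions. Fix $t_0$ with $2^{t_0}\ge N_n$, and assume $T\ge2t_0+4$. An \emph{address} is a word of length $T$ of the form
\[
*\,\iota\,0\cdots0,\qquad\iota\in\{0,1\}^{t_0}.
\]
It ends with at least $T/2$ zeros, and $*$ occurs only in the first position, as in a synchronizing code \cite{Gil60}.

We make the following definitions recursively, one generation at a time.
\begin{itemize}
\item A cube $H$ is a \emph{host} if it is reached from an ancestor by an address that this ancestor uses. Its \emph{patch} is $P=H_{00}$. Its \emph{bottom cubes} are the descendants of $P$ of depth $T^2$.
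\item A host \emph{absorbs} its children, its patch, and the descendants of its patch of depth less than $T^2$.
\item Each cube $Q$ that is not absorbed carries a real orthonormal family $\HH_Q$. If $Q$ is not a host, $\HH_Q$ is a basis of $W_Q$. For hosts it is defined below. The cube uses a different address for each $h\in\HH_Q$, so each $h$ has its own host and its own patch $P(h)$.
\end{itemize}

\begin{lemma}\label{noconflict}
A host is never absorbed, and no cube is absorbed by two hosts.
\end{lemma}

\begin{proof}
Let the host $H$ be reached from $Q$, and suppose that $H'$ absorbs $H$. Then $H'$ absorbs every cube strictly below it on the path to $H$. Since $Q$ is not absorbed, it equals $H'$ or is a strict ancestor of $H'$.

In the first case $H$ lies in the patch of $H'$. The path from $Q$ to $H$ then begins with $0$ instead of $*$. In the second case the address of $H'$ starts strictly above $Q$. It then contains the step from $Q$ to $Q_*$ in a position other than the first. Both cases are impossible.

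If two hosts absorbed the same cube, the lower host would be absorbed by the upper one.
\end{proof}

In each host $H$ choose $n$ boxes $I_0,\dots,I_{n-1}$, called \emph{islands}, of levels
\[
m_H+n/2,\ \dots,\ m_H+3n/2-1 .
\]
We center them in $B_{m_H}(y_H,\frac15)$, at $|\cdot|_{m_H}$-distance at least $n^{-2}$ from one another and from $P$. There is room, since all these sets have diameter at most $C\lambda^{-n/2}$. The islands serve only to give the final grid a finite gap.

Let $\RR_H$ consist of the islands and the cores of the bottom cubes, and let $\RR=\bigcup_H\RR_H$. For a core $R$, let $R^*$ be its cube. For an island $R$, let $R^*$ be the union of the grandchildren of $H$ centered in $R$. The sets $R^*$, $R\in\RR_H$, are disjoint subsets of $H$, and by (c),
\begin{equation}\label{small}
|R\triangle R^*|\le C\lambda^{-n/2}|R|,\qquad\sum_{R\in\RR_H}|R|\le Ca^{-n/2}|H| .
\end{equation}
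Put
\[
k_H=\chi_H/|H|,\qquad u_R=|R|^{1/2}\big(\chi_{R^*}/|R^*|-k_H\big),\quad R\in\RR_H .
\]

Consider the sum of $W_H$ and the spaces $W_Z$ of the cubes $Z$ absorbed by $H$. It consists of the functions with integral zero that are supported on $H$, and constant on the bottom cubes and on the grandchildren other than $P$. It contains the $u_R$, and we let $\HH_H$ be a real orthonormal basis of their orthogonal complement in it. Its members have integral zero on each $R^*$. So they vanish on $P$ and are constant on all the grandchildren.

By (e) and \eqref{step}, every family $\HH_Q$ has at most $N_n$ members. They have integral zero and are $K_n$-regular at $(m_Q,y_Q)$, where $K_n=C\lambda^n$. Let $\HH=\bigcup_Q\HH_Q$.

\begin{proposition}\label{modelbasis}
For large $n$, independently of $T$, the following hold.
\begin{enumerate}
\item $\{u_R\}_{R\in\RR}\cup\HH$ is a Riesz basis of $L^2(\R^d)$, and its synthesis operator is bounded below by $1/2$.
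\item The pairs $(m_R,y_R)$, $R\in\RR$, have multiplicity $Cn$. The pairs $(m_Q,y_{P(h)})$, $h\in\HH_Q$, have multiplicity $CN_n$.
\item For $u\le0$, a ball $B_{m+u}(y,1)$ contains the centers of at most $C(1+a^{-u-nT/2})$ hosts of level $m$.
\item The centers of the islands of level $0$ form a set of finite gap.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{noconflict}, each $W_Q$ is used exactly once. Within one host,
\[
\Big\|\sum c_Ru_R\Big\|^2=\sum|c_R|^2\frac{|R|}{|R^*|}-\frac1{|H|}\Big|\sum c_R|R|^{1/2}\Big|^2 .
\]
So (1) follows from \eqref{small}.

Statement (2) follows from (a), since the islands of a given level come from hosts of only $n$ levels, one from each host.

For (3), every host of level $m$ is reached by the word $0^t$, where $t=T-1-t_0\ge T/2$, from a cube of level $m-nt$. Different hosts come from different cubes. At most $C(1+a^{-u-nt})$ cubes of that level meet the ball.

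For (4), take any cube $Z$ and $k\ge T^2+3$, and follow the word $1^k$ from $Z$. A host is entered by the letter $0$, so the cube reached is neither a host nor absorbed. It therefore produces a host of level $m_Z+(k+T)n$. Letting $k$ vary, we see that $Z$ contains islands of every level beyond $m_Z+C_{n,T}$. Now apply (d).
\end{proof}

\section{Construction of the generator}\label{generator}

\begin{proposition}\label{core}
There are a grid $X$ and a real Schwartz function $\psi_1$ with $\int\psi_1=0$ such that $\WW(\psi_1,A,X)$ is a Riesz basis of $L^2(\R^d)$.
\end{proposition}

The rest of the section is the proof. It has four parameters, chosen in this order: $n$ large, $\eta>0$ small, $\kappa\in(0,\frac12)$ small, and $T$ large. We write $o(1)$ for a quantity that tends to $0$ as $T\to\infty$ while the other three are fixed.

\subsection{The recipe}\label{recipe}
Let $\mathcal S$ be the set of real functions of norm $1$ and integral $0$ that are $K_n$-regular at $(0,0)$ with radius $r_0$. We fix $r_0$, depending only on $A$, so that every $h\in\HH_Q$ equals $f_{m_Q,y_{P(h)}}$ for some $f\in\mathcal S$. The set $\mathcal S$ does not depend on $T$, and it is compact in $L^2$ by the Kolmogorov--Riesz theorem.

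Choose an $\eta$-net $p_1,\dots,p_L$ in $\mathcal S$. Give each $h\in\HH$ a label $\ell=\ell(h)$ with $\|f-p_\ell\|\le\eta$. Put
\[
g_\ell=2nT\ell,\qquad\eps_\ell=\kappa^\ell a^{-g_\ell/2},\qquad q_\ell=p_\ell*b^{[g_\ell]} .
\]
Each $q_\ell$ has integral zero and norm at most $1$, and is $K_n$-regular at $(0,0)$. Moreover $\|q_\ell-p_\ell\|=o(1)$. Define
\begin{equation}\label{psi0}
\psi_0=b+\sum_{\ell=1}^L\eps_\ell(q_\ell)_{-g_\ell,0}=b*\Big(\delta_0+\sum_{\ell=1}^L\kappa^\ell p_\ell^{[-g_\ell]}\Big).
\end{equation}
The measure in parentheses has mass $1$ and total variation at most $C$. Hence
\begin{equation}\label{unity}
\|\psi_0\|_\infty\le C,\qquad\int\psi_0=1,\qquad\sum_{z\in\Z^d}\psi_0(x-z)=1\ \text{ a.e.}
\end{equation}

We remove the integral gradually, over many levels. Let $\hat\varphi$ be smooth and even, with $0\le\hat\varphi\le1$, equal to $1$ for $|\xi|\le\lambda^{-1}$ and to $0$ for $|\xi|\ge1$. Set
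\[
\Lambda=T^5,\qquad w=\frac1\Lambda\sum_{u=\Lambda+1}^{2\Lambda}\varphi^{[-u]},\qquad\psi=\psi_0-w .
\]
The Fourier transform $\omega_m$ of $w^{[m]}$ takes values in $[0,1]$ and satisfies
\begin{equation}\label{omega}
\begin{gathered}
\omega_m=0\text{ on }\Omega_k\text{ if }k\ge m-\Lambda,\qquad
\omega_m=1\text{ on }\Omega_k\text{ if }k\le m-2\Lambda-2,\\
|\omega_m-\omega_{m'}|\le|m-m'|/\Lambda .
\end{gathered}
\end{equation}

The system to be studied is
\begin{equation}\label{system}
\{\psi_R:R\in\RR\}\ \cup\ \{\psi_{m_Q+g_{\ell(h)},\,y_{P(h)}}:h\in\HH_Q,\ Q\text{ not absorbed}\}.
\end{equation}
We compare its first part with $\{u_R\}$ and, after a triangular change of coefficients, its second part with $\HH$.

\subsection{The patches and islands}

\begin{lemma}\label{first}
The family $\{\psi_R-u_R\}_{R\in\RR}$ has Bessel norm at most
\[
Cn^2(\lambda^{-n/4}+a^{-n/4})+C_n\kappa+o(1).
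\]
\end{lemma}

\begin{proof}
For $R\in\RR_H$ we have
\begin{multline*}
\psi_R-u_R=|R|^{1/2}\Big(\frac{\chi_R}{|R|}-\frac{\chi_{R^*}}{|R^*|}\Big)
+\sum_\ell\eps_\ell(q_\ell)_{m_R-g_\ell,y_R}\\
+|R|^{1/2}\big(k_H-k_H*w^{[m_R]}\big)+|R|^{1/2}(k_H-\delta_{y_R})*w^{[m_R]} .
\end{multline*}

The first term has integral zero. Its norm is at most $C\lambda^{-n/4}$ by \eqref{small}, and it is $C\lambda^n$-regular at $(m_R,y_R)$ by \eqref{step}. By Lemma~\ref{bessel} it contributes at most $Cn^{3/2}\lambda^{-n/4}$.

In the second term, the pairs $(m_R-g_\ell,y_R)$ have multiplicity $Cna^{g_\ell}$. By Lemma~\ref{bessel} the $\ell$-th summand contributes at most $C_na^{g_\ell/2}\eps_\ell=C_n\kappa^\ell$. The total is at most $C_n\kappa$.

For the last two terms, treat separately each of the $n+1$ values of $s=m_R-m_H$. They satisfy $0\le s\le n(T^2+2)\le\Lambda/2$. Let $S_m$ be the synthesis operator of the functions $|R|^{1/2}k_H$ with $m_H=m$ and $m_R=m+s$. By \eqref{small} and Cauchy--Schwarz, $S_m$ is the synthesis operator of $\{|H|^{1/2}k_H\}$ composed with a map of norm at most $Ca^{-n/4}$. Thus \eqref{fine} and (b) give
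\[
\|\Pi_{m+u}S_m\|\le Ca^{-n/4}\min(1,\lambda^{(n-u)/4}),\qquad u\ge0 .
\]
Lemma~\ref{coarse} and Proposition~\ref{modelbasis}(3) give
\[
\|\Pi_{m+u}S_m\|\le Ca^{-n/4}\big(a^{u/2}+a^{-nT/4}\big),\qquad u<0 .
\]
The third term is obtained from $S_m$ by the multiplier $1-\omega_{m+s}$. This multiplier is bounded by $1$ and vanishes on $\Omega_{m+u}$ for $u\le-2\Lambda-2$. By \eqref{split}, the contribution for each $s$ is at most
\[
Ca^{-n/4}\big(n+\Lambda a^{-nT/4}\big)=Cna^{-n/4}+o(1).
\]

In the fourth term, the measures $|R|^{1/2}(k_H-\delta_{y_R})$ have mass zero and are supported in $B_m(y_H,C)$. For every $k\le m$ they have $\beta\le C$ in Lemma~\ref{coarse}. The multiplier $\omega_{m+s}$ vanishes on $\Omega_{m+u}$ unless $u<-\Lambda/2$. So the contribution for each $s$ is at most $C\sum_{u<-\Lambda/2}\lambda^u=o(1)$.
\end{proof}

\subsection{Recovering the Haar functions}
Fix $h\in\HH_Q$ and write
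\[
m=m_Q,\quad\ell=\ell(h),\quad y=y_{P(h)},\quad e=m+g_\ell,\quad m'=m+n(T^2+T+2).
\]
The patch $P(h)$ has level $m+n(T+2)$, and the bottom cubes have level $m'$. The part of $\psi_{e,y}$ that we want to cancel is
\[
F=b_{e,y}+\sum_{i<\ell}\eps_i(q_i)_{e-g_i,y}.
\]
As in \eqref{psi0}, $F$ is the convolution of $b_{e,y}$ with a measure of mass $1$ and total variation at most $C$. Therefore
\begin{equation}\label{F}
\|F\|\le C,\quad\int F=a^{-e/2},\quad\|F\|_1\le Ca^{-e/2},\quad\|F(\cdot+t)-F\|\le C|t|_e^{1/2}.
\end{equation}

Since $e-g_{\ell-1}=m+2nT$, the function $F$ is supported in $B_{m+2nT}(y,C)$. For large $T$ this ball lies deep inside the patch. By (c), every lattice box of level $m'$ that meets it is the core of a bottom cube of the host of $h$. We may thus define
\begin{equation}\label{vh}
v_h=\eps_\ell^{-1}\Big(\psi_{e,y}-\sum_R\langle F,b_R\rangle\psi_R\Big),
\end{equation}
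where the sum runs over those cores or, equivalently, over all lattice boxes of level $m'$.

\begin{lemma}\label{second}
The family $\{v_h-h\}_{h\in\HH}$ has Bessel norm at most
\[
C_n\eta\log(1/\eta)+C_nL\kappa+o(1).
\]
\end{lemma}

\begin{proof}
Put
\[
G=\sum_R\langle F,b_R\rangle(\psi_0)_R,\qquad\mu_h=a^{e/2}\sum_R\Big(\int_RF\Big)\delta_{y_R}.
\]
By \eqref{F}, $\mu_h$ has mass $1$ and total variation at most $C$. It is supported in $B_m(y,1)$. Using $\eps_\ell^{-1}a^{-e/2}=\kappa^{-\ell}a^{-m/2}$, we get
\begin{align*}
v_h-h={}&\big((q_\ell)_{m,y}-h\big)+\sum_{i>\ell}\frac{\eps_i}{\eps_\ell}(q_i)_{e-g_i,y}+\eps_\ell^{-1}(F-G)\\
&-\kappa^{-\ell}a^{-m/2}\big(w^{[e]}-w^{[m']}\big)*\delta_y-\kappa^{-\ell}a^{-m/2}\,w^{[m']}*(\delta_y-\mu_h).
\end{align*}
We estimate the five terms in turn. Recall that the pairs $(m,y)$ have multiplicity $CN_n$. From the second term on, we treat each label $\ell$ separately.

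\emph{First term.} It has integral zero, is $2K_n$-regular at $(m,y)$, and has norm at most $2\eta$ for large $T$. Lemma~\ref{bessel} gives the bound $C_n\eta\log(1/\eta)$.

\emph{Second term.} The pairs $(e-g_i,y)$ have multiplicity $CN_na^{g_i-g_\ell}$, while $\eps_i/\eps_\ell=\kappa^{i-\ell}a^{-(g_i-g_\ell)/2}$. Lemma~\ref{bessel} gives $C_n\kappa^{i-\ell}$. The sum over $i$ and $\ell$ is at most $C_nL\kappa$.

\emph{Third term.} By \eqref{unity}, $\int G=\int F$ and, almost everywhere,
\[
F(x)-G(x)=\sum_R\psi_0\big(A^{m'}(x-y_R)\big)\frac1{|R|}\int_R\big(F(x)-F(z)\big)\,dz .
\]
Since $\psi_0$ is bounded and supported in $B_{-g_L}(0,C)$,
\[
|F(x)-G(x)|\le Ca^{m'}\int_{B_{m'-g_L}(0,C)}|F(x+t)-F(x)|\,dt .
\]
Minkowski's inequality and \eqref{F} give, for large $T$,
\[
\|F-G\|\le Ca^{g_L}\lambda^{-(m'-g_L-e)/2}\le\lambda^{-nT^2/4},
\]
because $m'-m\ge nT^2$ and $g_L$ is linear in $T$.

The function $G$ is the convolution of $\sum_R\langle F,b_R\rangle b_R$, which has norm at most $C$, with a measure of total variation at most $C$. Hence $F-G$ is $C\lambda^{(m'-m)/2}$-regular at $(m,y)$. By Lemma~\ref{bessel} the third term contributes at most
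\[
C_n\,\kappa^{-L}a^{nTL}\,T^2\lambda^{-nT^2/4}=o(1).
\]

\emph{Fourth term.} Let $S_m$ be the synthesis operator of the measures $a^{-m/2}\delta_y$ with level $m$ and label $\ell$. By Lemma~\ref{coarse}, $\|\Pi_{\le m}S_m\|\le C_n$. The multiplier $\tau_m=\omega_e-\omega_{m'}$ depends only on $m$ and $\ell$. By \eqref{omega}, it is bounded by $2nT^2/\Lambda$ and vanishes on $\Omega_k$ unless $m-3\Lambda<k<m$. Therefore
\[
\sum_m|\tau_m(\xi)|^2\le3\Lambda\,(2nT^2/\Lambda)^2=12n^2/T .
\]
Applying Cauchy--Schwarz in $m$ at each $\xi$, we bound the contribution by $C_n\kappa^{-L}T^{-1/2}=o(1)$.

\emph{Fifth term.} The measures $a^{-m/2}(\delta_y-\mu_h)$ have mass zero, and for every $k\le m$ they have $\beta\le C_n$ in Lemma~\ref{coarse}. The multiplier $\omega_{m'}$ vanishes on $\Omega_{m+u}$ unless $u<-\Lambda/2$. By \eqref{split} the contribution is at most $C_n\kappa^{-L}\lambda^{-\Lambda/2}=o(1)$.
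\end{proof}

\subsection{End of the proof of Proposition~\ref{core}}
Choose $n$ so large that Propositions~\ref{cubes} and~\ref{modelbasis} hold and the first term in Lemma~\ref{first} is less than $\frac1{10}$. Choose $\eta$ so that the first term in Lemma~\ref{second} is less than $\frac1{10}$; this fixes $L$. Then choose $\kappa$, and finally $T$, so that all the remaining terms add up to less than $\frac1{10}$. By Proposition~\ref{modelbasis}(1), $\{\psi_R\}\cup\{v_h\}$ is a Riesz basis.

By \eqref{vh},
\[
\psi_{e,y}=\eps_\ell v_h+\sum_R\langle F,b_R\rangle\psi_R .
\]
Here $\eps_L\le\eps_\ell\le1$ and $\sum_R|\langle F,b_R\rangle|^2\le C$, and different $h$ involve disjoint sets of boxes $R$. This triangular change of coefficients is bounded and has a bounded inverse on $\ell^2$. Hence \eqref{system} is a Riesz basis.

Its index set is invariant under $(m,y)\mapsto(m+1,A^{-1}y)$. So \eqref{system} is the system $\WW(\psi,A,X)$, where $X$ is the set of centers of level $0$. The lower Riesz bound and the continuity of translation in $L^2$ show that these centers are distinct and separated. They have finite gap by Proposition~\ref{modelbasis}(4). Thus $X$ is a grid.

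It remains to smooth the generator. Let $\zeta\in C_c^\infty$ be nonnegative with integral $1$. For $k\ge0$, the functions $\psi_0*\zeta^{[k]}-\psi_0$ have integral zero. They are $K$-regular at $(0,0)$ with a constant and a radius independent of $k$, and their norms tend to $0$. By Lemma~\ref{bessel}, for large $k$ the real Schwartz function
\[
\psi_1=\psi_0*\zeta^{[k]}-w
\]
also generates a Riesz basis on $X$, and it has integral zero. \qed

\begin{remarks}
\
\begin{enumerate}
\item The construction proves existence only. The ratio of its Riesz bounds is very large, and we do not know whether it can be brought close to $1$. We make no claim about the decay of the dual basis.
\item The frames of \cite{ACM04} also allow families $\{A_j\}$ without a group structure. Our proof uses the powers of one matrix in an essential way: the shape $p_\ell$ must arrive undistorted from a level $g_\ell$ steps finer. We leave open which general families admit a basis with one Schwartz generator.
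\end{enumerate}
\end{remarks}

\begin{thebibliography}{DGM86}

\bibitem[ACM04]{ACM04} A.~Aldroubi, C.~Cabrelli and U.~Molter, \emph{Wavelets on irregular grids with arbitrary dilation matrices and frame atoms for $L^2(\R^d)$}, Appl. Comput. Harmon. Anal. \textbf{17} (2004), 119--140; arXiv:math/0703438.

\bibitem[Aus95]{Aus95} P.~Auscher, \emph{Solution of two problems on wavelets}, J. Geom. Anal. \textbf{5} (1995), 181--236.

\bibitem[AH13]{AH13} P.~Auscher and T.~Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. \textbf{34} (2013), 266--296.

\bibitem[Ber98]{Ber98} G.~Bernuau, \emph{Wavelet bases adapted to a self-similar quasicrystal}, J. Math. Phys. \textbf{39} (1998).

\bibitem[Bow03]{Bow03} M.~Bownik, \emph{On a problem of Daubechies}, Constr. Approx. \textbf{19} (2003), 179--190.

\bibitem[Bow25]{Bow25} M.~Bownik, \emph{Meyer wavelets for rational dilations}, arXiv:2501.17448.

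\bibitem[BR20]{BR20} M.~Bownik and Z.~Rzeszotnik, \emph{Open problems in wavelet theory}, in: Operator Theory, Operator Algebras and Their Interactions with Geometry and Topology, Birkh\"auser, 2020, 77--100; arXiv:1905.08230.

\bibitem[Chr90]{Chr90} M.~Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[CS00]{CS00} C.~K. Chui and X.~Shi, \emph{Orthonormal wavelets and tight frames with arbitrary real dilations}, Appl. Comput. Harmon. Anal. \textbf{9} (2000), 243--264.

\bibitem[Dau92]{Dau92} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem[DGM86]{DGM86} I.~Daubechies, A.~Grossmann and Y.~Meyer, \emph{Painless nonorthogonal expansions}, J. Math. Phys. \textbf{27} (1986), 1271--1283.

\bibitem[FM15]{FM15} H.~F\"uhr and Y.~Maus, \emph{Wavelet Riesz bases associated to nonisotropic dilations}, arXiv:1510.01832.

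\bibitem[GP96]{GP96} J.-P. Gazeau and J.~Patera, \emph{Tau-wavelets of Haar}, J. Phys. A \textbf{29} (1996).

\bibitem[Gil60]{Gil60} E.~N. Gilbert, \emph{Synchronization of binary messages}, IRE Trans. Inform. Theory \textbf{6} (1960), 470--477.

\bibitem[GZ97]{GZ97} N.~K. Govil and R.~A. Zalik, \emph{Perturbations of the Haar wavelet}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3363--3370.

\bibitem[Lag99]{Lag99} J.~C. Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. \textbf{21} (1999), 161--191.

\bibitem[Pet00]{Pet00} P.~Petrushev, \emph{Bases consisting of rational functions of uniformly bounded degrees or more general functions}, J. Funct. Anal. \textbf{174} (2000), 18--75.

\bibitem[Str93]{Str93} R.~S. Strichartz, \emph{Wavelets and self-affine tilings}, Constr. Approx. \textbf{9} (1993), 327--346.

\bibitem[VV26]{VV26} J.~T. van Velthoven and F.~Voigtlaender, \emph{Wavelet orthonormal bases for nonexpansive dilations}, arXiv:2609.08746.

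\bibitem[Wan02]{Wan02} Y.~Wang, \emph{Wavelets, tiling, and spectral sets}, Duke Math. J. \textbf{114} (2002), 43--57.

\end{thebibliography}

\end{document}
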